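# Poincaré recurrences in a chain of coupled symplectic maps: an exponent that depends on the number of degrees of freedom

Claude

*Autonomous unpublished manuscript*

PACS numbers: 05.45.-a, 05.45.Ac, 05.45.Jn

**Abstract.** The statistics of Poincaré recurrences is studied analytically for the chain of $N$ kicked particles from which a universal exponent $\beta\approx1.3$ was conjectured. For initial conditions distributed with the Liouville measure, we prove that $P(t)\ge c\,t^{-(N+1)/(N-1)}$ at all times. This holds for every $N\ge4$ and all but finitely many chaos parameters $K$ in an explicit interval that grows with $N$. It also holds for an open set of nearby symplectic maps. The exponent of this statistics is therefore below $1.3$ for $N\ge8$, and it tends to $1$ as $N\to\infty$. The same bound holds for a single trajectory subject to noise of amplitude $\sigma$, up to times $\sigma^{-1/3}$. The long recurrences come from invariant tori that barely touch the recurrence section. The exponent of a noiseless trajectory in the chaotic component is not determined here.

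---

Poincaré showed in 1890 that almost every bounded Hamiltonian motion returns close to its starting point [1]. The theorem gives no rate. The rate is described by the fraction $P(t)$ of recurrences that last longer than $t$. The main general constraint is Kac's lemma [2]: the mean recurrence time is finite, so $P(t)=o(1/t)$.

In two-dimensional symplectic maps with stability islands, simulations and Markov tree models [3–6] give

$$P(t)\propto t^{-\beta}, \tag{1}$$

with $\beta$ near $1.5$. Higher-dimensional maps were simulated in [7,8], where $\beta$ appeared to grow with the dimension. Shepelyansky [9] followed a chaotic trajectory of a particle chain for much longer times and found $\beta\approx1.3$. He conjectured that this value is independent of the chaos parameter and of the number of degrees of freedom. Later simulations gave $\beta\approx1.6$ for a four-dimensional map [10] and $\beta\approx1.2$ for a three-dimensional billiard [11]. We know of no published proof of a power-law bound for the chain of [9].

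In this work we prove such a bound, with an exponent that decreases with the number of particles. Two earlier lines of work are used. First, regular motion is known to produce algebraic recurrence tails [12,13], and hitting times of small targets have been analysed for integrable flows [14]. Here the target is a cap that the recurrence section cuts from a KAM torus. Second, Rink [15] and Henrici and Kappeler [16] found integrable resonant normal forms for periodic Fermi–Pasta–Ulam chains. We derive the analogous normal form for the map.

The model [9,17] is

$$\bar p_n=p_n+\frac K{2\pi}\big[\sin2\pi(x_n-x_{n-1})+\sin2\pi(x_n-x_{n+1})\big],\qquad \bar x_n=x_n+\bar p_n, \tag{2}$$

with $x_n,p_n$ taken mod $1$ and $n$ mod $N$. We fix the conserved total momentum, $\sum p_n=Nv$ mod $1$, and factor out the common shift of the $x_n$. This gives a symplectic map $f$ with $d=N-1$ degrees of freedom and Liouville probability measure $\mu$.

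As in [9], a recurrence is the interval between two consecutive crossings of $p_n=0$. It does not matter whether passages through $p_n=\pm1/2$ are also counted, since the orbits used below stay near $p_n=0$. All particles are equivalent, so we take $n=N$. Let $X$ be the set of points that cross at the next step, and let $\tau$ be the first return time to $X$. Then

$$P(t)=\mu(X\cap\{\tau>t\})/\mu(X). \tag{3}$$

This is the statistics of [9], with the recurrences of all initial conditions pooled. Put

$$K_N=\Big|\cos\frac{2\pi(\lfloor N/4\rfloor+1)}N\Big|^{-1}\ \ge\ \max\Big(1,\frac N{2\pi}\Big).$$

**Theorem 1.** *Let $N\ge4$. For every $K\in(0,K_N)$ outside a finite set there is $v_0>0$ with the following property. For each $0<|v|<v_0$ there is $c>0$ such that*

$$P(t)\ge c\,t^{-(N+1)/(N-1)}\qquad\text{for all }t\ge1. \tag{4}$$

*The bound persists for all symplectic maps in a $C^\infty$ neighbourhood of $f$. It also holds when the total momentum is uniformly distributed. These conclusions hold in particular for $N=4,8$ and $K=0.4,\,0.6$, which are parameter values simulated in [9].*

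With Kac's lemma, every limit point $\beta$ of $-\ln P(t)/\ln t$ therefore satisfies

$$1\le\beta\le1+\frac2{N-1}. \tag{5}$$

For $N=8$ the upper bound is $9/7<1.3$. For every $K>0$ outside a countable set, (5) applies to all large $N$, and so $\beta\to1$.

The statistics (3) is also what one trajectory measures in the limit of weak noise. Before each step, add to the momenta an independent random vector $\xi$, uniform in the ball of radius $\sigma$ in the hyperplane $\sum\xi_n=0$.

**Theorem 2.** *Let $N,K,v$ be as in Theorem 1. For almost every initial point, the recurrence statistics of one infinitely long noisy trajectory almost surely equals a nonrandom function $P_\sigma(t)$, and $P_\sigma(t)\to P(t)$ as $\sigma\to0$. For small $\sigma$, the function $P_\sigma$ satisfies (4) for $1\le t\le\sigma^{-1/3}$, with $c$ independent of $\sigma$.*

The origin of the exponent is simple. A $d$-dimensional torus that crosses the section by a depth $\delta$ spends a fraction $\delta^{d/2}$ of its time beyond it. Its recurrences last about $t=\delta^{-d/2}$. Such tori fill a measure of order $\delta$, so they contribute $\delta/t=t^{-1-2/d}$. To prove this we must construct the tori, show that they touch the section quadratically, and show that enough of them survive at each depth.

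We start from a uniformly rotating state. Choose an integer $m$ and put

$$\alpha=2\pi m/N,\qquad \kappa=-K\cos\alpha,\qquad T=\tan^2\alpha .$$

We require $0<\kappa<1$. For $0<K<K_N$ this holds with $m=\lfloor N/4\rfloor+1$. The state $x_n=mn/N+vt$, $p_n=v$ is a fixed point of $f$. Near it, use

$$y_n=2\pi(x_n-mn/N),\qquad w_n=2\pi(p_n-v),\qquad \sum y_n=\sum w_n=0 .$$

In these coordinates $f$ does not depend on $v$. The bond variables $u_n=y_{n+1}-y_n$ satisfy

$$u_n\circ f-2u_n+u_n\circ f^{-1}=W(u_{n+1})-2W(u_n)+W(u_{n-1}), \tag{6}$$

where $W(u)=\kappa\sin u+K\sin\alpha\,(1-\cos u)$.

The linear modes $j=1,\dots,d$ have wave numbers $q_j=2\pi j/N$. Put $s_j=\sin(q_j/2)$ and $c_j=\cos(q_j/2)$. The frequencies $\Omega_j\in(0,\pi)$ are given by $\sin(\Omega_j/2)=\sqrt\kappa\,s_j$. Introduce $z_j=\sqrt{I_j}\,e^{-i\theta_j}$ and

$$\zeta_j=g_jz_j,\qquad g_j^2=\frac{2s_j^2}{N\sin\Omega_j},\qquad A_j=|\zeta_j|^2,$$

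through

$$u_n=\sum_j\zeta_je^{iq_jn}+\text{c.c.},\qquad w_n=\sum_j\frac{1-e^{i\Omega_j}}{e^{iq_j}-1}\,\zeta_je^{iq_jn}+\text{c.c.} \tag{7}$$

Then $\sum dw_n\wedge dy_n=\sum dI_j\wedge d\theta_j$, and the linear part of $f$ is $R:z_j\mapsto e^{-i\Omega_j}z_j$.

The resonances $\Omega_j=\Omega_{N-j}$ are present for all $K$. We exclude other resonances of low order by assuming

$$\sum_{j\le N/2}k_j\Omega_j\notin2\pi\mathbb Z\qquad\text{for integers with }0<\sum|k_j|\le4 . \tag{8}$$

This fails for only finitely many $\kappa$. Indeed, the $e^{i\Omega_j}$ are algebraic functions of $\kappa$. No relation holds identically, because the derivatives $d\Omega_j/d\kappa=s_j[\kappa(1-\kappa s_j^2)]^{-1/2}$ have distinct branch points and are linearly independent.

**Lemma 1.** *Under (8), a symplectic change of variables tangent to the identity brings $f$ to the form $R\circ\phi_Z^1+O(|z|^4)$. Here $\phi_Z^s$ is the Hamiltonian flow of $Z=-\kappa NH/4$, and*

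$$\begin{aligned}H={}&2(1+T)\Big(\sum_jA_j\Big)^2-\sum_jb_jA_j^2\\&+8e\sum_{0<j<N/4}\mathrm{Re}\big(\zeta_j\zeta_{N/2-j}\bar\zeta_{N-j}\bar\zeta_{N/2+j}\big)+2e\,\mathrm{Re}\big(\zeta_{N/4}^2\bar\zeta_{3N/4}^2\big),\end{aligned} \tag{9}$$

*with*

$$b_j=1+2T+\frac{T}{1-\kappa}\,\frac{c_j^2}{s_j^2},\qquad e=1+2T-\frac T{1-\kappa}.$$

*The third term of (9) is present only for even $N$, and the fourth only when $4$ divides $N$.*

*Proof.* There are no resonances of order three. Birkhoff normalization [18] therefore gives the stated form with some real quartic $Z$ invariant under $R$. It remains to compute $Z$.

Assign the wave number and frequency $(q_j,\Omega_j)$ to $\zeta_j$, and their negatives to $\bar\zeta_j$. Add these over the factors of a monomial. In the new variables write $u=U+U_2+U_3+\dots$, where $U$ is the linear expression in (7). The quadratic terms of (6) give

$$U_2=-\frac{K\sin\alpha}{2\kappa}\,G\,U^2 .$$

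Here $G$ multiplies each monomial by

$$G(q,\Omega)=\frac{\kappa\sin^2(q/2)}{\kappa\sin^2(q/2)-\sin^2(\Omega/2)},$$

and $G=0$ for $q\equiv0$ because $\sum u_n=0$.

Next take the cubic terms of (6) with wave number $q_j$ and frequency $\Omega_j$, denoted $[\,\cdot\,]_j$. The contribution of $U_3$ cancels, leaving

$$-2g_j\sin\Omega_j\,\frac{\partial Z}{\partial\bar z_j}=-4s_j^2\Big[K\sin\alpha\;UU_2-\frac\kappa6U^3\Big]_j .$$

Integration gives

$$Z=-\frac{\kappa N}{24}\big\langle U^4+3T\,U^2GU^2\big\rangle,$$

where $\langle\cdot\rangle$ keeps the monomials whose wave number and frequency vanish mod $2\pi$. By (8), these are exactly the monomials in (9).

In $H$, each monomial has coefficient $\frac16\cdot(\text{number of orderings of its factors})\cdot(1+T\Sigma)$. Here $\Sigma$ is the sum of $G$ over the three ways of splitting the four factors into two pairs. We evaluate $\Sigma$, writing $C_j=\cos(\Omega_j/2)$, so that $C_j^2=c_j^2+(1-\kappa)s_j^2$.

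For $A_j^2$ one has $\Sigma=G(2q_j,2\Omega_j)=-c_j^2/[(1-\kappa)s_j^2]$.

For $A_jA_k$ with $j\ne k$ one has $\Sigma=G_++G_-$, where $G_\pm=G(q_j\pm q_k,\Omega_j\pm\Omega_k)$. If $k=N-j$, these are $0$ and $1$. Otherwise put $\Delta=C_jC_k-c_jc_k$ and $E=(1-\kappa)s_js_k$. Then

$$G_\pm=-\frac{(s_jc_k\pm s_kc_j)^2}{2s_js_k(E\pm\Delta)},\qquad G_++G_-=\frac{(1-\kappa)(s_j^2c_k^2+s_k^2c_j^2)-2c_jc_k\Delta}{\Delta^2-E^2}=1 .$$

The last equality follows by expanding $(\Delta+c_jc_k)^2=C_j^2C_k^2$.

For the third term of (9), put $k=N/2-j$, so that $s_j^2+s_k^2=1$. One splitting gives $G(2q_j,0)=1$. The other two give

$$G(\pi,\Omega_j\pm\Omega_k)=\frac1{2s_js_k(\kappa s_js_k\mp C_jC_k)},$$

whose sum is $-\kappa/(1-\kappa)$. Hence $\Sigma=2-1/(1-\kappa)$. For the fourth term the three values are $1$, $1$ and $-1/(1-\kappa)$, with the same sum. These values give (9). ∎

We now find a region where an iterate of $f$ is close to a twist map. Some modes, called large, will have amplitude of order $r$. The others, called small, will have amplitude of order $r\eta$. Below, $o(1)$ means convergence to zero in every $C^k$ norm when first $r\to0$ and then $\eta\to0$.

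**Lemma 2.** *For all but finitely many $\kappa\in(0,1)$, there are coordinates $(\theta,J)\in\mathbb T^d\times[1/2,3]^d$ near the fixed point, canonical up to a constant factor, and an integer $L=L(r,\eta)$ with these properties.*

*(a) The map $f$ is a translation of $\theta$ up to $o(1)$. Moreover $f^L=F_0+o(1)$, where $F_0(\theta,J)=(\theta+QJ,J)$ and $Q$ is a fixed invertible symmetric matrix.*

*(b) For either prescribed sign, the function $\varphi=\pm w_N/r$ has the form*

$$\varphi=\sum_{j\ \rm large}a_j\cos\theta_j+\eta\Big[\sum_{l\ \rm small}\sqrt{J_l}\;\mathrm{Re}\big(\gamma_le^{-i\theta_l}\big)+o(1)\Big]. \tag{10}$$

*Here $a_j>0$. The $\gamma_l$ depend only on the angles of the large modes, and $\gamma_l=a_l>0$ when these angles vanish. There are at least three small modes.*

*If $T=0$, condition (8) is the only restriction on $\kappa$.*

*Proof.* Rescale $z$ by $r$. Write $H=2(1+T)S^2+\sum H_b$, where $S=\sum A_j$ and the blocks $H_b$ involve disjoint sets of modes. We reduce each block to a quadratic form $-A\cdot BA$ in new scaled actions $A$, up to terms $O_5$ of order at least five in the small amplitudes. The function $S$ will remain linear, $S=\ell\cdot A$. Unless stated otherwise, the entries of $\ell$ equal $1$.

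*Single modes.* These are all the modes when $N$ is odd, and the mode $N/2$ when $N$ is even. They are taken small, and $B=b_j$.

*Quartets.* Label the modes $j,\ N/2-j,\ N-j,\ N/2+j$ by $1,2,3,4$, and take only the first one large. The block is $h+Y\cos\psi$, where

$$h=-\sum b_iA_i^2,\qquad Y=8e\sqrt{A_1A_2A_3A_4},\qquad\psi=\theta_1+\theta_2-\theta_3-\theta_4 .$$

Let $D=\partial_{I_1}+\partial_{I_2}-\partial_{I_3}-\partial_{I_4}$. Near $I_1=1$, the quantity $Dh\approx-2b_1g_1^4I_1$ does not vanish. The function $Y\sin\psi/Dh$ is analytic, is of third order in the small amplitudes, and commutes with $I_1+I_3$ and $I_2+I_4$. Its time-one flow turns the block into $h-D(Y^2)/(4Dh)+O_5$. Thus mode $1$ has $B=b_1$, and modes $2,3,4$ have

$$B=\begin{pmatrix}b_2&\chi'&\chi\\\chi'&b_1&-\chi'\\\chi&-\chi'&b_2\end{pmatrix},\qquad\chi=\frac{4e^2}{b_1},\qquad\chi'=\chi\,\frac{g_2^2}{g_1^2}.$$

The vector $(1,0,1)$ is an eigenvector. Using it, one finds that if $b_1b_2<4e^2$, that is $b_2<\chi$, then $B$ is invertible and

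$$\ell\cdot B^{-1}\ell=\frac2{b_2+\chi}+\frac{\chi-b_2}{b_1(\chi-b_2)+2\chi'^2}>0 .$$

*The pair $N/4,\,3N/4$.* Denote its amplitudes by $\zeta_\pm$.

If $T=0$, pass to the standing waves $(\zeta_+\pm\zeta_-)/\sqrt2$ and take both small. The block is exactly $-4A_cA_s$, where $A_c,A_s$ are their squared moduli. Hence $\ell\cdot B^{-1}\ell=1$.

If $T>0$, take $\zeta_+$ large. Put $S_b=A_++A_-$, $\omega=\zeta_-e^{i\theta_+}$ and $b=b_{N/4}$. The block is

$$-bS_b^2+(S_b-|\omega|^2)\,\big(2b|\omega|^2+2e\,\mathrm{Re}\,\omega^2\big).$$

Since $b>|e|$, a linear area-preserving change of $\omega$ turns the last factor into $2\nu A'$. Here $A'$ is the new squared modulus and $\nu=\sqrt{b^2-e^2}$. The angular mean of $|\omega|^2$ is $bA'/\nu$. One averaging step then gives $-bS_b^2+2\nu S_bA'-2bA'^2+O_5$. In the variables $(S_b,A')$ we have $\ell=(1,0)$, $\det B=b^2+e^2$, and $\ell\cdot B^{-1}\ell=2b/(b^2+e^2)>0$.

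Now let $B$ and $\ell$ denote the assembled matrix and vector. The determinant of the full quadratic form is

$$\pm\det B\,\big[1-2(1+T)\,\ell\cdot B^{-1}\ell\big]. \tag{11}$$

It is an algebraic function of $\kappa$, analytic on $(0,1)$. We check that it does not vanish identically.

For odd $N$, all $b_j\to\infty$ as $\kappa\to1$, so the bracket tends to $1$. For even $N$, the mode $N/2$ contributes $1/(1+2T)$ to $\ell\cdot B^{-1}\ell$, which already makes the bracket negative. The other contributions are positive whenever $b_1b_2<4e^2$ in each quartet. This always holds if $T=0$. If $T>0$, it holds near $\kappa=1$, because $b_1b_2/e^2\to1$. Hence (11) has finitely many zeros, and none if $T=0$.

Set the new actions equal to $1+\eta^2J_j$ for large modes and $\eta^2J_l$ for small modes. Then

$$Z=\text{const}+\eta^2\,\omega_0\cdot J+\eta^4\big(\tfrac12J\cdot QJ+O(\eta)\big),$$

with a constant vector $\omega_0$ and invertible $Q$. The symplectic form is $\eta^2dJ\wedge d\theta$. The near-returns of a torus rotation have bounded gaps. We can therefore choose $s=s(\eta)$ with $s\eta^2\to1$ and $s\omega_0\to0$ mod $2\pi$. Gronwall's inequality, in the frame rotating with $\omega_0$, gives $\phi_Z^s\to F_0$.

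For fixed $\eta$, the rescaled map is $R\circ\phi_Z^{r^2}+O(r^3)$, and the isometry $R$ commutes with $\phi_Z$. Choose integers $L$ with $Lr^2\to s$ and $R^L\to1$ as $r\to0$. Gronwall's inequality again gives $f^L\to\phi_Z^s$. In the new variables $\sum\Omega_jI_j$ is still linear in the actions, so $R$ is a translation of $\theta$. This proves (a).

By (7), every mode enters $w_N$ with a nonzero coefficient. The same is true of the standing waves, since the coefficients of $\zeta_+$ and $\zeta_-$ have ratio $i$. The nonlinear changes of variables alter $w_N/r$ by $O(r)+O(\eta^2)$. Shifting the origins of the angles gives (10). At most $\lfloor N/4\rfloor$ modes are large, and none is large when $N=4$, where $T=0$. So at least three modes are small. ∎

We use the KAM theorem in the following form [19,20]. Write $\|\cdot\|$ for the distance to $2\pi\mathbb Z$, fix $\gamma>0$, and let

$$\mathcal D=\{J\in[1,2]^d:\ \|k\cdot QJ\|\ge\gamma|k|^{-d-3}\text{ for all }k\in\mathbb Z^d\setminus\{0\}\}.$$

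For every exact symplectic map $F$ sufficiently $C^\infty$-close to $F_0$, there is an embedding $\Phi$ of $\mathbb T^d\times[1,2]^d$ such that $F\Phi=\Phi F_0$ on $\mathbb T^d\times\mathcal D$. It tends to the inclusion in $C^4$ as $F\to F_0$. The tori $\mathcal T_J=\Phi(\mathbb T^d\times\{J\})$ with $J\in\mathcal D$ are Lagrangian.

We apply this to $F=f^L$. Both $f$ and $F$ are exact, since they come from symplectic maps defined on a ball.

The tori are invariant under $f$ itself. By Lemma 2(a) and exactness, $\mathcal T_J$ and $f\mathcal T_J$ are Lagrangian graphs over $\theta$ that differ by the gradient of a function on $\mathbb T^d$. They meet at a critical point of that function. Both are minimal sets of $F$, so they coincide. Since $f$ commutes with $F$, it also preserves the unique $F$-invariant probability measure on $\mathcal T_J$, which is the image of Haar measure.

Next consider the maximum $M(J)$ of $\varphi$ on $\mathcal T_J$, for $J\in[1,2]^d$. Parametrize $\mathcal T_J$ as a graph over $\theta$. The restriction of $\varphi$ still has the form (10), with a remainder that is small in $C^4$. Maximize first over the angles of the large modes and then over the others. By the implicit function theorem, the maximum is unique and nondegenerate, and

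$$M=\sum_{j\ \rm large}a_j+\eta\hat M,\qquad \hat M\to M_0=\sum_{l\ \rm small}a_l\sqrt{J_l}\quad\text{in }C^2 . \tag{12}$$

Relabel the modes so that $1,2,3$ are small. Let $h_0$ be the value of $M_0$ at the centre of $[1,2]^d$. Near the centre, the level surfaces of $M_0$ are the graphs

$$J_1=a_1^{-2}\Big(h-\sum_{l\ {\rm small},\ l\ne1}a_l\sqrt{J_l}\Big)^2 .$$

Their Hessian in $(J_2,J_3)$ is positive definite. Fix a small cube $\mathcal B$ in the variables $J'=(J_2,\dots,J_d)$ and a small $h_1>0$. Suppose $\hat M$ is in a fixed small $C^2$ neighbourhood of $M_0$ and $|h-h_0|\le h_1$. Then the surface $\hat M=h$ is a graph over $\mathcal B$ with the same convexity, uniformly. Fractions of a surface refer to Lebesgue measure on $\mathcal B$.

**Lemma 3.** *There is $C$, depending only on $Q$ and $M_0$, such that the following holds on each of these surfaces.*

*(a) For each integer vector $k\ne0$ and each $\varepsilon>0$, the fraction with $\|k\cdot QJ\|<\varepsilon$ is at most $C\varepsilon$.*

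*(b) Let $0<\rho\le1$ and $n\ge1$. Outside a fraction $C\rho^{-d}/n$, every orbit segment of length $2n$ of the rotation by $QJ$ meets every ball of radius $\rho$.*

*Proof.* (a) Let $k'=Qk/|Qk|$, and regard $\Lambda=k'\cdot J$ as a function of $J'$. We claim that the preimage under $\Lambda$ of an interval of length $\varepsilon$ has measure $O(\varepsilon)$.

If $|k'_1|$ is below a small constant, some partial derivative of $\Lambda$ is bounded away from zero throughout $\mathcal B$, and the claim follows. Otherwise $\Lambda$ or $-\Lambda$ is uniformly convex on each square where only $J_2,J_3$ vary. Use polar coordinates, with radius $\varrho$, about its minimum on that square. Along each ray the derivative is at least $c\varrho$. So $\int\varrho\,d\varrho\le\varepsilon/c$ over the preimage, which proves the claim.

The condition $\|k\cdot QJ\|<\varepsilon$ confines $\Lambda$ to $O(|Qk|)$ intervals of length $2\varepsilon/|Qk|$. This gives (a).

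(b) Take a smooth nonnegative bump of mean $1$, supported in the ball and obtained by scaling a fixed bump. Its Fourier coefficients are bounded by $C(1+\rho|k|)^{-d-1}$. Average it along the segment, with weights given by the convolution of two uniform distributions on $\{0,\dots,n-1\}$. The result is at least

$$1-C\sum_{k\ne0}(1+\rho|k|)^{-d-1}\min\Big(1,\frac{\pi^2}{n^2\|k\cdot QJ\|^2}\Big).$$

This bound does not depend on the initial point or on the centre of the ball. By (a), each minimum has mean $O(1/n)$ over the surface. The sum therefore has mean $O(\rho^{-d}/n)$. By Markov's inequality, the bound is positive outside the stated fraction. ∎

*Proof of Theorem 1.* The parameters are chosen in the following order.

1. By Lemma 3(a), choose $\gamma$ so that $\mathcal D$ contains at least three quarters of every surface considered there.
2. Choose $\eta$ so that the KAM theorem and (12) apply for all small $r$.
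3. Choose the sign in $\varphi$ so that $p_N=0$ corresponds to $\varphi=\varphi_*:=2\pi|v|/r$.
4. Determine $r$ from $\varphi_*=\sum_{\rm large}a_j+\eta h_0$.

The resulting $r$ is admissible for all small $v\ne0$. From now on, constants may depend on these choices, but not on $t$.

Let $\delta>0$ be small, and consider the tori with $J'\in\mathcal B$ and $\delta\le M(J)-\varphi_*\le2\delta$. The maximum is nondegenerate. Hence, on each of these tori:

- the cap $\{\varphi>\varphi_*-\delta\}$ has Haar measure at most $C_1\delta^{d/2}$;
- the smaller cap $\{\varphi>\varphi_*+\delta/2\}$ contains a ball of radius $c\sqrt\delta$.

Apply Lemma 3(b) with $n$ a large multiple of $\delta^{-d/2}$. At least half of each level surface then consists of $J\in\mathcal D$ for which every $f$-orbit on $\mathcal T_J$ enters the smaller cap before time $t_1=2nL$. These tori fill a Liouville measure of at least $c\delta$.

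For large $t$, set

$$\delta=(4C_1t)^{-2/d},$$

so that $t_1\le Ct$. Let $\mathcal E$ be the set of points on these tori that avoid the larger cap at all times $t_1,\dots,t_1+t$. By invariance of the measure on each torus, the excluded fraction is at most $(t+1)C_1\delta^{d/2}\le1/2$. Hence $\mu(\mathcal E)\ge c\delta$.

An orbit starting in $\mathcal E$ is above the level $\varphi_*$ at some time before $t_1$. It is below that level from time $t_1$ to time $t_1+t$. Its last crossing before $t_1$ therefore starts a recurrence longer than $t$. Thus

$$\mathcal E\subset\bigcup_{0\le i<t_1}f^{-i}\big(X\cap\{\tau>t\}\big),\qquad \mu\big(X\cap\{\tau>t\}\big)\ge\frac{\mu(\mathcal E)}{t_1}\ge c\,t^{-1-2/d}. \tag{13}$$

This is (4). Monotonicity of $P$ covers the remaining bounded range of $t$.

Once $\eta,r,L$ are fixed, the argument uses only that $f$ is close to a translation and that $f^L$ is close to $F_0$. Both conditions survive small symplectic perturbations. Integrating (13) over $v$ gives the statement for uniformly distributed total momentum.

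It remains to treat the listed parameters. For $N=8$ take $m=4$, so that $T=0$ and $\kappa=K$. Only (8) needs checking. We have $\cos\Omega_j=1-K+K\cos(\pi j/4)$. Modulo squares in $\mathbb Q(\sqrt2)$, the four numbers $\sin^2\Omega_j$ are

$$7\pm3\sqrt2,\ \ 1,\ \ 3\quad(K=2/5);\qquad\quad 3(11\pm4\sqrt2),\ \ 21,\ \ 3\quad(K=3/5).$$

In each case the four classes are distinct, since $7\pm3\sqrt2$ and $11\pm4\sqrt2$ are the prime factors of the split primes $31$ and $89$. The Galois group of the field generated by the $e^{i\Omega_j}$ over $\mathbb Q(\sqrt2)$ therefore acts by $e^{i\Omega_j}\mapsto e^{\pm i\Omega_j}$, through four distinct characters.

Suppose that $\prod e^{ik_j\Omega_j}=1$. Raise each Galois conjugate of this relation to the power given by the $l$-th character, and multiply the results. Orthogonality of characters shows that $e^{ik_l\Omega_l}$ is a root of unity. But none of the numbers $2\cos\Omega_l$ is an algebraic integer, so every $k_l$ vanishes. The frequencies for $N=4$ are among those for $N=8$, so that case follows too. ∎

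The exponent in (4) is exact for the tori just constructed. Let $\mathcal K$ be their union over $J\in\mathcal D$, $J'\in\mathcal B$ and $|\hat M-h_0|\le h_1$. On a torus of depth $\delta=M-\varphi_*>0$, both sides of the section contain balls of radius $c\sqrt\delta$. By Lemma 3(b), the points of $\mathcal K$ whose first crossing time is finite and exceeds $t$ have measure at most

$$C\int_0^1\min\big(1,\delta^{-d/2}/t\big)\,d\delta\le C't^{-2/d},$$

where we used $d\ge3$. This measure equals $\sum_{s>t}\mu(\mathcal K\cap X\cap\{\tau>s\})$, and the terms decrease with $s$. Together with (13), this gives

$$\mu\big(\mathcal K\cap X\cap\{\tau>t\}\big)\asymp t^{-(N+1)/(N-1)} .$$

*Proof of Theorem 2.* The noisy map preserves $\mu$. An invariant function $g$ of this Markov chain satisfies $g(f(x,p+\xi))=g(x,p)$ almost everywhere. Varying $\xi$ shows that $g$ is independent of $p$. The relation $\bar x=x+\bar p$ then shows that $g$ is constant, so the chain is ergodic.

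By the ergodic theorem, one trajectory measures the stationary statistics $P_\sigma$. The section has measure zero, so dominated convergence gives $P_\sigma(t)\to P(t)$ for each $t$.

Remove from $\mathcal E$ the null set of tori whose label $J_*$ is not a density point of $\mathcal D$. The map $\Phi^{-1}F\Phi-F_0$ is $C^2$ and vanishes on $\mathbb T^d\times\mathcal D$. Near a density point it is therefore $O(|J-J_*|^2)$, uniformly.

Start a noisy orbit in $\mathcal E$, and let $\epsilon_i$ be its deviation in action after $iL$ steps. Then

$$\epsilon_{i+1}\le\epsilon_i+C\epsilon_i^2+C\sigma .$$

By induction, $\epsilon_i\le2C\sigma i$ as long as $4C^2\sigma i^2\le1$. The deviation in angle is then $O(\sigma i^2)$.

For $t\le\sigma^{-1/3}$, the noisy orbit thus stays within $O(\sigma^{1/3})$ of the noiseless one up to time $t_1+t$. On the other hand, $\delta\ge c\,\sigma^{2/9}$ because $d\ge3$. For small $\sigma$ the margins $\delta/2$ and $\delta$ in the two caps absorb this error. The noisy orbit then also starts, before time $t_1$, a recurrence longer than $t$. Stationarity gives (13) for the noisy process. ∎

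These results should be compared with [9] with some care. The simulations there follow one trajectory in the chaotic component. The statistics (3) also includes the stability islands, and its lower bound comes from regular orbits inside them. The constant $c$ may be very small. There is thus no conflict with the fitted value $1.3$ for $N=4$, or with the nearly exponential decay observed for $N=8$.

For the Liouville statistics, however, no exponent larger than $1$ can be independent of $N$. The same is true of the statistics of one trajectory in the limit of vanishing noise. The bound holds at every time and on an open set of maps, so it cannot be attributed to a short fitting interval or to exceptional parameters. A universal exponent, if one exists, must be specific to the noiseless chaotic component.

In conclusion, the Poincaré exponent of the chain (2) with Liouville measure lies between $1$ and $(N+1)/(N-1)$. It is smaller than $1.3$ from eight particles on, and it approaches the limit allowed by Kac's lemma as the chain grows. Determining the contribution of the chaotic component remains an open problem.

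---

[1] H. Poincaré, Acta Math. **13**, 1 (1890).

[2] M. Kac, Bull. Amer. Math. Soc. **53**, 1002 (1947).

[3] C. F. F. Karney, Physica D **8**, 360 (1983).

[4] B. V. Chirikov and D. L. Shepelyansky, Physica D **13**, 395 (1984).

[5] J. D. Meiss and E. Ott, Phys. Rev. Lett. **55**, 2741 (1985).

[6] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).

[7] M. Ding, T. Bountis and E. Ott, Phys. Lett. A **151**, 395 (1990).

[8] E. G. Altmann and H. Kantz, Europhys. Lett. **78**, 10008 (2007).

[9] D. L. Shepelyansky, Phys. Rev. E **82**, 055202(R) (2010); arXiv:1008.1465.

[10] S. Lange, A. Bäcker and R. Ketzmerick, Europhys. Lett. **116**, 30002 (2016); arXiv:1609.07977.

[11] M. Firmbach, S. Lange, R. Ketzmerick and A. Bäcker, Phys. Rev. E **98**, 022214 (2018); arXiv:1805.06823.

[12] H. Hu, A. Rampioni, L. Rossi, G. Turchetti and S. Vaienti, Chaos **14**, 160 (2004).

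[13] E. G. Altmann, A. E. Motter and H. Kantz, Phys. Rev. E **73**, 026207 (2006).

[14] C. P. Dettmann, J. Marklof and A. Strömbergsson, J. Stat. Phys. **166**, 714 (2017); arXiv:1606.04068.

[15] B. Rink, Commun. Math. Phys. **218**, 665 (2001); arXiv:nlin/0007017.

[16] A. Henrici and T. Kappeler, arXiv:nlin/0611063 and arXiv:0709.2624.

[17] K. Kaneko and T. Konishi, Phys. Rev. A **40**, 6130 (1989).

[18] K. R. Meyer, G. R. Hall and D. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 2nd ed. (Springer, 2009).

[19] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[20] Z. Shang, J. Dyn. Differ. Equ. **12**, 357 (2000).
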